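\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbp{\mathbb{P}}
\newcommand\bbr{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\hQ{\widehat Q}

\title{An effective Hilbert--Mumford criterion for generalised Monge--Amp\`ere equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that solvability of an inverse Hessian equation on a projective manifold, such as the J-equation, is decided by a single pair of Chow forms, and that one-parameter subgroups with two weights suffice to test it. Reboulet's criterion required pairs of all levels, tested on all arcs. Our level is polynomial in the degree of the manifold and linear in the coefficients of the equation, and the linear growth is optimal. For equations without a solution, we also find the limit of the stability thresholds of the pairs and the exact order of convergence.
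\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq2$, let $L$ and $H$ be ample line bundles on $X$, and let $\chi\in c_1(H)$ be a K\"ahler form. The \textit{inverse $\sigma_k$-equations} ask for a K\"ahler form $\omega\in c_1(L)$ with
\begin{equation}\label{eq:main}
\sum_{i=1}^n c_i\,\chi^i\wedge\omega^{n-i}=C\omega^n .
\end{equation}
The constants $c_i\geq0$ are not all zero, and $C$ is found by integrating both sides. This family goes back to Fang--Lai--Ma \cite{FLM}, and it contains the J-equation of Donaldson \cite{Don} and X.~Chen \cite{XC1}. After passing to multiples and rescaling the $c_i$, we may and do assume that $L$ and $H$ are very ample.

Solvability is a numerical property. Set $a_i=c_i/C$, $b_i=a_i/\binom ni$, and
\begin{equation}\label{eq:f}
f_q(x,y)=x^q-\sum_{i=1}^q\binom qi b_i\,y^ix^{q-i}.
\end{equation}
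For a subvariety $Z$ of dimension $1\leq q\leq n-1$, put
$$\gamma(Z)=\frac{f_q(L,H)\cdot Z}{L^q\cdot Z},\qquad\text{and let}\qquad\gamma=\inf_Z\gamma(Z).$$
Datar--Pingali \cite{DP} proved that \eqref{eq:main} has a solution if and only if every $\gamma(Z)$ is positive. This followed a conjecture of Lejmi--Sz\'ekelyhidi \cite{LS} and the work of Gao Chen \cite{GC}; see \cite{Song,FM1} for K\"ahler manifolds.

Reboulet \cite{Reb} translated solvability into Paul's stability of pairs \cite{Paul}. For each \textit{level} $m$, the mixed Chow forms of $mL$ and $H$ give a pair of vectors $(v_m,w_m)$ in two representations of $\GL(H^0(X,mL))$. By \cite[Theorem B]{Reb}, the equation is solvable if and only if there is an $\epsilon>0$ such that all these pairs are $\epsilon$-stable. This differs from the classical Hilbert--Mumford criterion in three ways:
\begin{enumerate}
\item it involves infinitely many groups and representations;
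\item the constant $\epsilon$ is not known in advance;
\item each pair is tested on all arcs, as in Dervan--Reboulet \cite{DR}, because one-parameter subgroups do not suffice for general pairs \cite{PSZ}.
\end{enumerate}

We remove all three differences. To a nonzero subspace $U\subset H^0(X,mL)$ we attach the one-parameter subgroup $\lambda_U$ with weight $0$ on $U$ and weight $1$ on a complement. Its Hilbert--Mumford weight $\nu(\lambda_U)$ and its norm $\|\lambda_U\|$ are recalled in Section \ref{sec:pairs}. In the statements below,
$$d=(L+H)^n,\qquad A=d^{N},\qquad |c|=c_1+\dots+c_n,$$
where $N$ is a computable integer depending only on $n$.

\bigskip\noindent\textbf{Theorem A.} (Section \ref{sec:proof}.)
Suppose that the $c_i$ are integers. Let $\epsilon=1/(A|c|)$, and fix any one integer $m\geq A^2|c|$. The following are equivalent:
\begin{enumerate}
\item equation \eqref{eq:main} has a solution;
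\item the pair $(v_m,w_m)$ is $\epsilon$-stable;
\item $\nu(\lambda_U)\geq\epsilon\|\lambda_U\|$ for every nonzero subspace $U\subset H^0(X,mL)$;
\item $\gamma(Z)>0$ for every $Z$ with $L^{\dim Z}\cdot Z\leq A$.
\end{enumerate}

The dependence of both $\epsilon$ and $m$ on $|c|$ is optimal, already on the blow-up of $\bbp^2$ at a point (Section \ref{sec:optimal}).

Theorem A follows from estimates on the \textit{threshold} $\epsilon_m$, which is the supremum of the real numbers $\epsilon$ such that $(v_m,w_m)$ is $\epsilon$-stable. We write $\epsilon_m^\flat\geq\epsilon_m$ for the threshold obtained by testing only the $\lambda_U$. Both make sense for real $c_i$.

\bigskip\noindent\textbf{Theorem B.} (Section \ref{sec:proof}.)
\begin{enumerate}
\item If \eqref{eq:main} has a solution, then $\gamma>0$ and $\epsilon_m\geq\gamma/A$ for all $m\geq1$.
\item If it has none, then $\gamma\leq0$ and
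$$\gamma+\frac1{Am}\ \leq\ \epsilon_m\ \leq\ \epsilon_m^\flat\ \leq\ \gamma+\frac Am .$$
The first inequality holds for all $m\geq1$, and the last for $m\geq A$.
\end{enumerate}

In particular, whenever $\gamma=0$ the pairs are stable at every level although there is no solution. A definite $\epsilon$ is therefore needed in Theorem A. On surfaces, examples that are J-stable but not uniformly J-stable were found by Hattori \cite{Hat}. Theorem B shows that every boundary case behaves in this way, in every dimension.

The lower bound in (2) comes from an inequality valid for all K\"ahler potentials. Let $F$ be the functional whose critical points solve \eqref{eq:main}, let $J$ be Aubin's functional, and let $\Ent$ be the entropy, all normalised as in Section \ref{sec:pairs}.

\bigskip\noindent\textbf{Theorem C.} (Section \ref{sec:entropy}.)
If $\gamma=0$ and $0<\epsilon\leq1/A$, then
$$F+\epsilon^2\Ent-\frac{\epsilon}{A}\,J$$
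is bounded below on the space of K\"ahler potentials.

\bigskip
The other main ingredient is Theorem \ref{thm:degree}. It says that if $\gamma\geq0$, then every subvariety with small $\gamma(Z)$ has degree at most $A$, whatever the $c_i$. The closest earlier results concern subvarieties with $\gamma(Z)=0$. For the semistable J-equation, Liu \cite{Liu} proved that there are finitely many of them; see also Khalid--Sj\"ostr\"om Dyrefelt \cite{KSD} and Sivaram--Sj\"ostr\"om Dyrefelt \cite{SSD}. Their union has been characterised analytically by Fang--Ma \cite{FM2} and, for more general equations, by Fu--Li--Zhang--Zhang \cite{FLZZ}. Our Proposition \ref{prop:lelong} is a quantitative form of one half of that characterisation, namely that strict subsolutions are singular along such subvarieties. We do not use these results. For the J-equation, the link between intersection numbers and the coercivity threshold on all K\"ahler potentials is due to Sj\"ostr\"om Dyrefelt \cite{SD}.

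\paragraph{Organisation of the paper.} Section \ref{sec:prelim} recalls the pairs and the existence theorem of Datar--Pingali. Section \ref{sec:degree} proves the degree bound, and Section \ref{sec:entropy} proves Theorem C. In Section \ref{sec:appl} we deduce Theorems A and B and discuss their optimality.

\section*{Conventions.}

Subvarieties are irreducible, pullbacks to resolutions are left implicit, and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. We set $V=L^n$.

We write $x\lesssim y$ if $x\leq d^{N}y$ for a computable $N$ depending only on $n$. Since $d\geq2^n$, this absorbs dimensional constants. In an inequality between functionals, $O(1)$ is bounded independently of the potential, but may depend on all other data, including $m$ and $\epsilon$.

A smooth subvariety of degree $e$ in projective space is cut out, as a scheme, by forms of degree $e$. Applying this to smooth members of $|L|$ and $|H|$ shows that $dH-L$ and $dL-H$ are ample. By prescribing K\"ahler forms $d\chi-\omega$ and $d\omega-\chi$ in these two classes (here $d$ is the integer above), we obtain K\"ahler forms $\omega\in c_1(L)$ and $\chi\in c_1(H)$ with
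$$d^{-1}\chi\leq\omega\leq d\cdot\chi .$$
We take them as reference forms. This choice does not affect solvability, by Theorem \ref{thm:DP}, and it changes our functionals only by $O(1)$.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Functionals and pairs.}\label{sec:pairs}

Let $\cH$ be the set of smooth $\phi$ with $\omega_\phi=\omega+dd^c\phi>0$. For $0\leq i\leq n$, the energy
$$E_i(\phi)=\frac1{n+1-i}\sum_{j=0}^{n-i}\int_X\phi\,\chi^i\wedge\omega^j\wedge\omega_\phi^{n-i-j}$$
has derivative $\chi^i\wedge\omega_\phi^{n-i}$. It is also defined for bounded $\omega$-psh functions. We put
$$F=\sum_{i=1}^na_iE_i-E_0,\qquad J(\phi)=V\sup_X\phi-E_0(\phi),\qquad \Ent(\phi)=\int_X\log\frac{\omega_\phi^n}{\omega^n}\,\omega_\phi^n .$$
All three are invariant under adding constants, and $J,\Ent\geq0$. The derivative of $F$ is $-f_n(\omega_\phi,\chi)$. If $\sup\phi=0$, the integral of $\phi$ against a fixed smooth volume form is $O(1)$, and
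\begin{equation}\label{eq:IJ}
J(\phi)\leq\int_X(-\phi)\,\omega_\phi^n\leq(n+1)J(\phi).
\end{equation}

Fix a basis $\underline s$ of $H^0(X,mL)$, and let $G$ be the corresponding general linear group. For $g\in G$ put $\phi_g=m^{-1}\log|g\cdot\underline s|^2$, using a metric on $L$ of curvature $\omega$. These potentials form a subset $\cH_m\subset\cH$. Let $R_i$ be the mixed Chow form of $n+1-i$ copies of $mL$ and $i$ copies of $H$. The isometry of \cite[Theorem A and Section 3.4]{Reb} gives, for any Hermitian norm,
$$\log\|g\cdot R_i\|^2=k_iE_i(\phi_g)+O(1),\qquad k_i=(n+1-i)m^{n+1-i}.$$
When the $c_i$ are integers, take $k$ sufficiently divisible and set
$$v_m=\bigotimes_{i=1}^nR_i^{\otimes ka_i/k_i},\qquad w_m=R_0^{\otimes k/k_0}.$$
This is the pair of \cite{Reb}, with the normalising exponents written out. Both vectors have degree $kV/m$ in $g$. Since $m\sup\phi_g=\log\|g\|^2+O(1)$, we have
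\begin{align}
\log\|g\cdot v_m\|^2-\log\|g\cdot w_m\|^2&=kF(\phi_g)+O(1),\label{eq:lognormF}\\
\tfrac{kV}m\log\|g\|^2-\log\|g\cdot w_m\|^2&=kJ(\phi_g)+O(1).\label{eq:lognormJ}
\end{align}

The pair is \textit{$\epsilon$-stable} if \eqref{eq:lognormF} minus $\epsilon$ times \eqref{eq:lognormJ} is bounded below on $G$. It is \textit{semistable} if this holds for $\epsilon=0$, and \textit{stable} if it holds for some $\epsilon>0$. Analytic $1/l$-stability in \cite{Reb} is $1/(l+2)$-stability in this normalisation.

For a one-parameter subgroup $\lambda$, we let $\nu(\lambda)$ and $\|\lambda\|$ be the slopes of $F(\phi_{\lambda(t)})$ and $J(\phi_{\lambda(t)})$ with respect to $\log|t|^{-2}$ as $t\to0$. Up to the factor $k$, they are differences of the usual weights of $\lambda$. Thus
$$\epsilon_m=\sup\Big\{\epsilon:\ \inf_{\cH_m}(F-\epsilon J)>-\infty\Big\},\qquad
\epsilon_m^\flat=\sup\big\{\epsilon:\ \nu(\lambda_U)\geq\epsilon\|\lambda_U\|\text{ for all }U\big\}.$$
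For real $c_i$ we take these formul\ae\ as definitions.

\subsection{The numerical criterion.}

We will vary the coefficients. So let $b\in\bbr_{\geq0}^n$ be any nonzero vector, with $a_i=\binom nib_i$ and with $f_q$, $\gamma(Z)$, $F$ defined by the formul\ae\ above. Note that $\partial_xf_q=qf_{q-1}$, where $f_0=1$.

Let $\sigma$ and $\chi$ be positive $(1,1)$-forms in dimension $p\leq n$. Write $\mu=(\mu_1,\dots,\mu_p)$ for the eigenvalues of $\chi$ with respect to $\sigma$, and $\mu^{(j)}$ for $\mu$ with $\mu_j$ omitted. With $e_i$ the elementary symmetric polynomials, set
$$Q(\sigma)=Q(\mu)=\sum_ib_ie_i(\mu).$$
Then $f_p(\sigma,\chi)=(1-Q(\mu))\sigma^p$. For a $(1,1)$-form $\theta$, written in a $\chi$-unitary frame that diagonalises $\sigma$, differentiating gives
\begin{equation}\label{eq:linear}
p\,f_{p-1}(\sigma,\chi)\wedge\theta=\sum_j\theta_{j\bar j}\,\mu_j\big(1-Q(\mu^{(j)})\big)\,\sigma^p .
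\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{thm:DP}
There is an explicit $\kappa_n>0$ with the following property. Let $Y$ be a projective manifold of dimension $p\leq n$, with a K\"ahler form $\chi$ and a K\"ahler class $\Omega$. Let $g$ be a smooth function with $\int_Yg\chi^p=f_p(\Omega,[\chi])\geq0$. Assume either that $b_p+g>0$, or that the least $i$ with $b_i>0$ satisfies $i<p$ and $g>-\kappa_nb_i^{p/i}$. The following are equivalent:
\begin{enumerate}
\item some K\"ahler form $\sigma\in\Omega$ satisfies $f_p(\sigma,\chi)=g\chi^p$ and $Q(\mu^{(j)})<1$ for all $j$;
\item $f_q(\Omega,[\chi])\cdot Z>0$ for every subvariety $Z$ of dimension $1\leq q<p$.
\end{enumerate}
\end{theorem}

To pass from the lower bound on $g$ in \cite{DP} to this one, rescale $\chi$ so that $b_i=1$. Their bound then involves only dimensional constants and the ratio $\Omega^p/[\chi]^p$. That ratio is at least $1$, by $f_p(\Omega,[\chi])\geq0$ and the Khovanskii--Teissier inequalities. We shrink $\kappa_n$ so that $\kappa_n\leq2^{-n}/(n+1)$. The condition $Q(\mu^{(j)})<1$ is automatic when $g\geq0$.

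\begin{lemma}\label{lem:min}
Let $\varrho\geq0$ be a smooth $(n,n)$-form. If $u\in\cH$ satisfies $f_n(\omega_u,\chi)=\varrho$, then $u$ minimises $F(\phi)+\int_X\phi\,\varrho$ on $\cH$.
\end{lemma}
\begin{proof}
This is the convexity argument of \cite{XC1,CS}. Join $u$ to $\phi$ by the smooth $\tau$-geodesic of \cite{XC2}. Along it, the $E_i$ and $\int\phi\,\varrho$ are convex, and the second derivative of $E_0$ is $O(\tau)$. The derivative of the functional vanishes at $u$, so the claim follows as $\tau\to0$.
\end{proof}

We call $b$ \textit{nef} if $f_q(L,H)\cdot Z\geq0$ for every subvariety $Z$ of dimension $1\leq q\leq n$. The case $Z=X$ then gives $\sum a_i\leq d$.

\begin{lemma}\label{lem:perturb}
Let $b$ be nef, let $Y$ be a projective resolution of a subvariety of $X$, and let $\alpha$ be a K\"ahler form on $Y$ in a very ample class. If $\tau>0$ and $\tau'>0$ is small enough in terms of $\tau$, then
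$$f_q(L+\tau[\alpha],H+\tau'[\alpha])\cdot Z>0$$
for every subvariety $Z\subset Y$ of dimension $q\geq1$, including $Y$ itself.
\end{lemma}
\begin{proof}
The classes $[\alpha]^j\cdot Z$ push forward to effective cycles on $X$. Hence
$$f_q(L+\tau[\alpha],H)\cdot Z=\sum_j\binom qj\tau^jf_{q-j}(L,H)\cdot[\alpha]^j\cdot Z\geq\tau^q[\alpha]^q\cdot Z.$$
Replacing $H$ by $H+\tau'[\alpha]$ changes the left-hand side by $O(\tau')[\alpha]^q\cdot Z$, uniformly in $Z$.
\end{proof}

\subsection{A convex operator.}\label{sec:convex}

Suppose that $\sum a_i\leq d$. Fix an index $i<p$ with $b_i>0$, not necessarily the least one, and let $\kappa=\kappa_nb_i^{p/i}$. Define
$$\hQ(\sigma)=Q(\mu)-\kappa e_p(\mu)\qquad\text{if }\sigma>0\text{ and }Q(\mu^{(j)})\leq2\text{ for all }j,$$
and $\hQ(\sigma)=+\infty$ otherwise. Where $\hQ$ is finite,
\begin{equation}\label{eq:hatf}
f_p(\sigma,\chi)+\kappa\chi^p=(1-\hQ(\sigma))\,\sigma^p.
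\end{equation}
Part (1) of the next lemma is a variant of computations in \cite[Section 2]{DP}.

\begin{lemma}\label{lem:convex}\leavevmode
\begin{enumerate}
\item $\hQ$ is convex in $\sigma$, has closed sublevel sets, and is nondecreasing in each $\mu_j$. Moreover $\hQ\geq Q(\mu^{(j)})$ for all $j$.
\item If $\hQ(\sigma)\leq1$ and $0\leq s\leq1$, then $\hQ(\sigma+s\chi)\leq1-s/(8nd)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work where $\hQ$ is finite. This set is closed, and it is convex in the eigenvalues $1/\mu_j$ of $\sigma$. Let $x$ be the geometric mean of $\mu^{(j)}$. Maclaurin's inequality gives $b_ix^i\leq2$ and $\mu_j\partial_jQ\geq b_i\mu_jx^{i-1}$. Since $e_p=\mu_jx^{p-1}$, we get $e_p\leq2^pb_i^{-p/i}\mu_j\partial_jQ$. Therefore
\begin{equation}\label{eq:maclaurin}
(p+1)\kappa e_p\leq\mu_j\partial_jQ=Q(\mu)-Q(\mu^{(j)}).
\end{equation}
This yields $\hQ\geq Q(\mu^{(j)})$ and $\partial_j\hQ\geq\frac12\partial_jQ$.

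In the variables $1/\mu_j$, the second derivative of a monomial $\mu_I$ in a direction $\xi$ is
$$\mu_I\Big(\big(\textstyle\sum_{j\in I}\mu_j\xi_j\big)^2+\sum_{j\in I}(\mu_j\xi_j)^2\Big).$$
So that of $Q$ is at least $\sum_j(\mu_j\partial_jQ)(\mu_j\xi_j)^2$, and that of $e_p$ is at most $(p+1)e_p\sum_j(\mu_j\xi_j)^2$. By \eqref{eq:maclaurin}, $\hQ$ is a symmetric convex function of the eigenvalues of $\sigma$. It is therefore convex in $\sigma$.

For (2), let $\mu_1$ be the largest $\mu_j$. Then $\mu_1\partial_1Q\geq Q/p$. As long as $\hQ\geq\frac12$ we have $Q\geq\frac12$, which forces $\mu_1\geq1/(2d)$. Along $\sigma+s\chi$ we have $\mu_j'=-\mu_j^2$, so in this range $\hQ'\leq-\frac12\mu_1^2\partial_1Q\leq-1/(8nd)$.
\end{proof}

For a closed positive $(1,1)$-current $T$, we write $\hQ(T)\leq r$ if its absolutely continuous part satisfies this inequality almost everywhere on $\{\chi>0\}$. By Jensen's inequality and Lebesgue differentiation, this is equivalent to the following condition, of the type used in \cite{GC}:
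\begin{quote}
on each coordinate ball, and for each constant K\"ahler form $\chi_0\leq\chi$, the standard convolutions of $T$ satisfy $\hQ\leq r$ with respect to $\chi_0$.
\end{quote}
In particular the inequality is preserved under weak limits.

\section{A degree bound for destabilising subvarieties.}\label{sec:degree}

Let $Z$ have small $\gamma(Z)$, and let $W\supsetneq Z$ be a subvariety. We construct a strict subsolution on $W$, and show that its Lelong number along $Z$ is bounded below in terms of $d$ and $\deg W$. This places $Z$ in a divisor of $W$ of controlled degree, and we iterate.

\subsection{Strict subsolutions.}

If $\gamma(Z)\leq\frac12$ and $\dim Z=q<n$, then $\sum_i\binom qib_id^i\geq\frac12$. Hence
\begin{equation}\label{eq:large}
b_i\geq d^{-n}\qquad\text{for some }i\leq q.
\end{equation}

\begin{proposition}\label{prop:sub}
There is $\delta\in(0,\frac12)$, depending only on $n$ and $d$, with $\delta\gtrsim1$ and the following property. Let $b$ be nef, with $b_i\geq d^{-n}$ for some $i<p$. Let $Y$ be a projective resolution of a $p$-dimensional subvariety of $X$. Let $\chi\in c_1(H)$ be a smooth semipositive form on $Y$, positive on a Zariski open set. Then, for a suitable choice of the index defining $\hQ$, there is an $\omega$-psh function $\psi\leq0$ on $Y$ with
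$$\omega_\psi\geq\delta\chi,\qquad\hQ(\omega_\psi)\leq1-\delta.$$
\end{proposition}

We concentrate mass on a divisor as in \cite{DP}, which builds on \cite{DemP,GC}. The mass is estimated by a Cauchy--Schwarz argument modelled on Popovici's \cite{Pop}.

\begin{proof}
\textit{Step 1.} Suppose first that $b_1=\dots=b_{i-1}=0<b_i$ with $i<p$, and assume no lower bound on $b_i$. Define $\kappa$ and $\hQ$ using this index.

By Bertini's theorem there is a smooth irreducible divisor $\Sigma=\{s_\Sigma=0\}\in|H|$ on $Y$. With $\alpha,\tau,\tau'$ as in Lemma \ref{lem:perturb}, and a metric of curvature $\chi$, put
$$\chi_\tau=\chi+\tau'\alpha,\qquad\theta_\tau=\chi_\tau+dd^c\log(|s_\Sigma|^2+\tau).$$
These are K\"ahler forms, and $\theta_\tau\to[\Sigma]$ as $\tau,\tau'\to0$. Theorem \ref{thm:DP} gives K\"ahler forms $\sigma_\tau\in c_1(L)+\tau[\alpha]$ with
$$f_p(\sigma_\tau,\chi_\tau)+\kappa\chi_\tau^p=\kappa'\,\theta_\tau\wedge\chi_\tau^{p-1},$$
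where the constant $\kappa'>\kappa$ is found by integration. By \eqref{eq:hatf}, $\hQ(\sigma_\tau)<1$ with respect to $\chi_\tau$, hence also with respect to $\chi$. A subsequence converges to a closed positive current $S\in c_1(L)$ with $\hQ(S)\leq1$.

By \eqref{eq:linear} and Lemma \ref{lem:convex}(1),
$$pf_{p-1}(\sigma_\tau,\chi_\tau)\wedge\theta_\tau\geq(\tr_{\sigma_\tau}\theta_\tau)(1-\hQ)\sigma_\tau^p\geq\kappa\,(\tr_{\sigma_\tau}\theta_\tau)\,\theta_\tau\wedge\chi_\tau^{p-1}.$$
Also $(\tr_{\chi_\tau}\sigma_\tau)(\tr_{\sigma_\tau}\theta_\tau)\geq\tr_{\chi_\tau}\theta_\tau$. For a closed neighbourhood $K$ of $\Sigma$, the Cauchy--Schwarz inequality thus gives
$$\Big(\int_K\sigma_\tau\wedge\chi_\tau^{p-1}\Big)\Big(\int_Ypf_{p-1}(\sigma_\tau,\chi_\tau)\wedge\theta_\tau\Big)\geq\kappa\Big(\int_K\theta_\tau\wedge\chi_\tau^{p-1}\Big)^2.$$
The second integral is cohomological, and its limit is at most $pL^{p-1}\cdot H\cdot Y\leq pd^{p-1}H^p\cdot Y$. The third tends to $H^p\cdot Y$. Now $\mathbf 1_\Sigma S$ is a multiple of $[\Sigma]$, and $\int_\Sigma\chi^{p-1}=H^p\cdot Y$. Shrinking $K$, we obtain
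$$S\geq s[\Sigma],\qquad s=\min\{1,\kappa/(pd^{p-1})\}.$$
The positive current $S-s[\Sigma]$ has the same absolutely continuous part as $S$. By Lemma \ref{lem:convex}(2), $\omega_\psi:=S-s[\Sigma]+s\chi$ satisfies $\omega_\psi\geq s\chi$ and $\hQ(\omega_\psi)\leq1-s/(8nd)$.

\textit{Step 2.} In general, suppose that $b_i\geq d^{-N_1}$ with $i<p$. Replacing $b_1,\dots,b_{i-1}$ by zero preserves nefness, so Step 1 applies to the truncated vector. It gives $s\geq d^{-N_2}$, where $N_2$ depends only on $n$ and $N_1$.

Since $\omega_\psi\geq s\chi$, the omitted terms of $Q(\omega_\psi)$ add up to at most $2^ns^{-n}\max_{j<i}b_j$. If this is at most $s/(16nd)$, the conclusion holds for any $\delta\leq s/(16nd)$. Otherwise $b_j\geq d^{-N_3}$ for some $j<i$, with $N_3$ depending only on $n$ and $N_1$, and we start again with $j$ in place of $i$. Beginning with $N_1=n$, this process stops after fewer than $n$ rounds.
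\end{proof}

From now on we fix this $\delta$ and set $\gamma_0=(\delta/2d)^n$.

\subsection{Lelong numbers.}

Embed $X$ in $\bbp^M$ by $|H|$, and let $W\subset X$ have dimension $p$ and degree $D=H^p\cdot W$. In general coordinates $x=(x',x'')$, with $x'=(x_0,\dots,x_p)$, the projection $\pi=[x']:W\to\bbp^p$ is finite. Adding one more coordinate maps $W$ birationally onto a hypersurface. The discriminant of that hypersurface is a nonzero form $\Delta(x')$ of degree at most $D^2$. Over $\{\Delta\neq0\}$, the variety $W$ is smooth and $\pi$ is an unramified covering.

In this subsection $\chi=dd^c\log|x'|^2$, and $\|s\|=|s|/|x'|^{\deg s}$ for a homogeneous polynomial $s$. Let $Y\to W$ be a resolution that is an isomorphism over the smooth locus.

\begin{proposition}\label{prop:lelong}
Let $b$ be nef. Let $Z\subsetneq W$ be a subvariety with $\gamma(Z)\leq\gamma_0$ that is not contained in $\{\Delta=0\}$. Let $\psi$ be the function on $Y$ given by \eqref{eq:large} and Proposition \ref{prop:sub}. Then, at a general point of $Z$, the Lelong number of $\omega_\psi$ is at least
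$$\beta=\frac{\delta^2}{12nD^2}.$$
\end{proposition}

\begin{proof}
Let $q=\dim Z$. We move $Z$ slightly inside $W$ and compare $\psi$ with the solution of an equation on $Z$. The argument uses three small parameters $\tau,\tau',\eta$. We write $o(1)$ for quantities that tend to zero with $\tau$, $\tau'/\tau$ and $\eta$, uniformly in the point considered.

\textit{Step 1: an equation on $Z$.} Apply Lemma \ref{lem:perturb} and Theorem \ref{thm:DP} on a resolution of $Z$. We get K\"ahler forms $\chi'=\chi+\tau'\alpha$ and $\sigma=\omega+\tau\alpha+dd^cv$, with $v$ smooth, such that $f_q(\sigma,\chi')=g\chi'^q$ for a constant $g>0$. Integration shows that
\begin{equation}\label{eq:super}
1-Q(\mu)=g\,e_q(\mu),\qquad g\leq d^q\gamma_0+o(1),
\end{equation}
where $\mu$ denotes the eigenvalues of $\chi'$ with respect to $\sigma$. Choose a homogeneous polynomial $s$ such that $Z^\circ=Z\cap\{s\neq0\}$ is nonempty, the resolution is an isomorphism over $Z^\circ$, and $x_0\Delta\neq0$ on $Z^\circ$.

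\textit{Step 2: moving $Z$.} Fix $\xi\in\bbc^{p+1}$ with $\xi_0=0$. Constants in this step may depend on $W$ and $\xi$, but not on the point or on the three parameters. Let $z=[x]\in Z^\circ$ with $|x'|=1$, and put $\rho=\|\Delta\|(z)$.

The form $\Delta$ has no zero on a ball about $x'$ of radius comparable to $\rho$. Over this ball, the branch through $x$ of the cone over $W$ is the graph of a holomorphic map $h$. This map is uniformly bounded, because $|x''|=O(|x'|)$ on the cone. On the ball of half the radius, Cauchy's estimates give $|\nabla h|=O(\rho^{-1})$ and $|\nabla^2h|=O(\rho^{-2})$. For $|t|\leq\eta\rho^3$ define
$$\Phi(z,t)=[y':h(y')]\in W,\qquad y'=x'+tx_0\xi .$$
This is the lift through $\pi$ of a translation, and it is holomorphic in $(z,t)$. Put
$$\ell(z,t)=\log|t|^2-3\log\|\Delta\|^2(z),\qquad\ell_0=\log\eta^2,\qquad\Omega=\{\ell\leq\ell_0\}\subset Z^\circ\times\bbc^*.$$

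Given $(z_0,t_0)\in\Omega$, choose a local holomorphic function $t(z)$ on $Z^\circ$ with $t(z_0)=t_0$, such that $\ell(z,t(z))$ has a critical point at $z_0$. Let $\iota(z)=\Phi(z,t(z))$. We claim that at $z_0$
\begin{equation}\label{eq:move}
\iota^*\omega=\omega+O(\eta)\chi,\qquad\iota^*\chi=\chi+O(\eta)\chi,\qquad dd^c\ell(z,t(z))=3(\deg\Delta)\chi .
\end{equation}
The last identity is clear. For the other two, lift a $\chi$-unit tangent vector $\zeta$ of $Z$ to the vector $(\zeta',\nabla h\,\zeta')$ with $\zeta'\perp x'$. This lift has length $O(\rho^{-1})$. Criticality gives $|\partial_\zeta t|=O(|t|/\rho)=O(\eta\rho^2)$, so $\partial_\zeta y'=\zeta'+O(\eta\rho^2)$. By the bounds on $h$, the map $\iota$ moves the lifted point by $O(\eta\rho^2)$ and the lifted vector by $O(\eta\rho)$. Both $\omega$ and $\chi$ are restrictions of smooth forms defined near $W$ in $\bbp^M$, so their values change by $O(\eta)$. This proves \eqref{eq:move}. In particular, $\iota$ is an immersion at $z_0$.

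\textit{Step 3: the maximum principle.} The function
$$\Theta(z,t)=\psi(\Phi(z,t))-v(z)+\eta\log\|s\|^2(z)$$
is upper semicontinuous on $\Omega$, and bounded above by some $M_0$. We claim that, for small enough parameters,
\begin{equation}\label{eq:claim}
\Theta\leq M_0+\beta(\ell-\ell_0)\quad\text{on }\Omega.
\end{equation}

Suppose that this fails at a point where $\ell=\ell_1<\ell_0$. Choose a smooth function $\vartheta$ on $(-\infty,\ell_0]$ that equals $M_0+\beta(\ell-\ell_0)$ on $[\ell_1,\ell_0]$, satisfies $\vartheta'\leq\beta$, and tends to $+\infty$ at $-\infty$. Then $\Theta-\vartheta(\ell)$ is positive somewhere and nonpositive on $\{\ell=\ell_0\}$. It tends to $-\infty$ as $\ell\to-\infty$ or $\|s\|\to0$. It therefore has a finite maximum at an interior point $(z_0,t_0)$.

Take $t(z)$ and $\iota$ as in Step 2, and put $u=v-\eta\log\|s\|^2+\vartheta(\ell(z,t(z)))$. Then $\psi\circ\iota-u$ has a local maximum at $z_0$. At that point, the forms $\sigma_*=\iota^*\omega+dd^cu$ and $\chi_*=\iota^*\chi$ satisfy
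\begin{equation}\label{eq:touch}
\sigma_*\geq\delta\chi_*,\qquad Q(\mu_*)\leq1-\delta,
\end{equation}
where $\mu_*$ denotes the eigenvalues of $\chi_*$ with respect to $\sigma_*$.

To see this, add $|z-z_0|^4$ to $u$, so that the maximum is strict. Convolving a local potential of $\omega_\psi$ near $\iota(z_0)$ gives smooth functions $\psi_k\searrow\psi$. For a constant K\"ahler form $\chi_0\leq\chi$, they satisfy $\omega_{\psi_k}\geq\delta\chi_0$ and $\hQ(\omega_{\psi_k})\leq1-\delta$ with respect to $\chi_0$. Since $q<p$, interlacing of eigenvalues and Lemma \ref{lem:convex}(1) give $Q(\iota^*\omega_{\psi_k})\leq1-\delta$ with respect to $\iota^*\chi_0$. The functions $\psi_k\circ\iota-u$ have local maxima at points $z_k\to z_0$, and there $\iota^*\omega+dd^cu\geq\iota^*\omega_{\psi_k}$. Letting $k\to\infty$, and then $\chi_0\to\chi(\iota(z_0))$, proves \eqref{eq:touch}.

By \eqref{eq:move}, \eqref{eq:touch} and the choice of $\beta$, we have at $z_0$, for small $\eta$,
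$$\sigma_*\leq\sigma-\tau\alpha+\big(3D^2\beta+O(\eta)\big)\chi\leq\sigma-\tau\alpha+\frac\delta{2n}\sigma_* .$$
Thus $\sigma\geq(1-\frac\delta{2n})\sigma_*+\tau\alpha$, while $\chi'\leq(1+O(\eta))\chi_*+\tau'\alpha$. The min-max principle gives, for the ordered eigenvalues,
$$\mu_j\leq(1+O(\eta))\Big(1-\frac\delta{2n}\Big)^{-1}\mu_{*,j}+\frac{\tau'}\tau .$$
As $\mu_{*,j}\leq1/\delta$, it follows that $\mu_j\leq2/\delta$ and
$$Q(\mu)\leq\frac{1-\delta}{1-\delta/2}+o(1)\leq1-\frac\delta2+o(1).$$
With \eqref{eq:super} this yields $(\delta/2)^{q+1}\leq d^q\gamma_0+o(1)$. For small parameters this contradicts the definition of $\gamma_0$, so \eqref{eq:claim} holds.

Finally, \eqref{eq:claim} gives $\psi(\Phi(z,t))\leq\beta\log|t|^2+\mathrm{const}$ as $t\to0$, for each $z\in Z^\circ$. In the local coordinates $x_j/x_0$ on $W$, the curve $t\mapsto\Phi(z,t)$ is the line through $z$ with direction $\xi$. The direction was arbitrary, and the Lelong number is computed on a general line. The proposition follows.
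\end{proof}

\subsection{The degree bound.}

\begin{theorem}\label{thm:degree}
If $b$ is nef and $\gamma(Z)\leq\gamma_0$, then $L^{\dim Z}\cdot Z\lesssim1$.
\end{theorem}
\begin{proof}
Let $W\supsetneq Z$ have dimension $p$ and degree $D$, and keep the notation above. We show that $\pi(Z)$ lies in a hypersurface of degree $\lesssim D^3$. If $\Delta$ vanishes on $Z$, this is clear.

Otherwise, push $\omega_\psi$ forward to a closed positive current $T$ on $\bbp^p$. It has degree $k=L\cdot H^{p-1}\cdot W\leq dD$, and Lelong number at least $\beta$ at general points of $\pi(Z)$. We now use the classical argument that goes back to Bombieri \cite{Bom}. By Skoda's lemma, the multiplier ideal of $(p/\beta)T$ vanishes on $\pi(Z)$. By Nadel vanishing and Castelnuovo--Mumford regularity, it is generated by forms of degree $\lceil pk/\beta\rceil\lesssim D^3$. This gives the hypersurface.

Since $\pi$ is finite, B\'ezout's theorem shows that $Z$ lies in a subvariety of $W$ of dimension $p-1$ and degree $\lesssim D^4$. Starting from $W=X$, we reach $Z$ in fewer than $n$ steps. So the $H$-degree of $Z$ is $\lesssim1$. The same then holds for its $L$-degree, because $dH-L$ is ample.
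\end{proof}

We return to the coefficients of \eqref{eq:main}, for which $f_n(L,H)=0$. They satisfy $\sum a_i\leq d$, and hence $1-d^n\leq\gamma\leq1$.

\begin{corollary}\label{cor:gap}\leavevmode
\begin{enumerate}
\item If $\gamma<\gamma_0$, then $\gamma=\gamma(Z)$ for some $Z$ with $L^{\dim Z}\cdot Z\lesssim1$. In particular, \eqref{eq:main} has a solution if and only if $\gamma>0$.
\item If the $c_i$ are integers, then either $\gamma=0$ or $|\gamma|\gtrsim1/|c|$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\gamma\geq0$, then $b$ is nef. If $\gamma<0$, the polynomials attached to $b/(1-\gamma)$ are $(f_q-\gamma x^q)/(1-\gamma)$. This vector is therefore nef, and its ratios are $(\gamma(Z)-\gamma)/(1-\gamma)$. In both cases, Theorem \ref{thm:degree} bounds the degree of all $Z$ with $\gamma(Z)$ close to $\gamma$. For those $Z$ the integers $L^{q-i}\cdot H^i\cdot Z$ take finitely many values, so the infimum is attained. The statement on solvability now follows from Theorem \ref{thm:DP}.

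For (2), note that $CV=\sum c_iL^{n-i}\cdot H^i$ is an integer, at most $d|c|$, and that each $n!\,CVb_i$ is an integer. So $n!\,CV(L^q\cdot Z)\gamma(Z)$ is an integer, and we conclude by (1).
\end{proof}

\section{An entropy inequality.}\label{sec:entropy}

This section proves Theorem C. Assume that $\gamma=0$. By \eqref{eq:large}, Proposition \ref{prop:sub} applies to $Y=X$ and the reference form $\chi$. We fix the resulting $\psi$, $\kappa$ and $\hQ$. We also fix $0<\epsilon\leq1$, and let $\phi\in\cH$ be any potential with $\sup\phi=0$.

\subsection{Reduction to subsolutions.}

Put
$$F_\epsilon=F-\epsilon E_0,\qquad\cS=\{u\in\cH:\ Q(\omega_u)<1+\epsilon\}.$$
The derivative of $F_\epsilon$ at $u$ is $-(1+\epsilon-Q(\omega_u))\,\omega_u^n$. The set $\cS$ is convex. Along a segment in $\cS$ with direction $\dot u$, the second derivative of $F_\epsilon$ is
$$n\int_Xd\dot u\wedge d^c\dot u\wedge\big(f_{n-1}(\omega_u,\chi)+\epsilon\omega_u^{n-1}\big),$$
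which is nonnegative by \eqref{eq:linear}. So $F_\epsilon$ is convex on $\cS$.

Let $\varrho$ be a smooth volume form of mass $\epsilon V$. Theorem \ref{thm:DP} and Lemma \ref{lem:min}, applied to $b/(1+\epsilon)$, show that
\begin{equation}\label{eq:minimiser}
u\mapsto F_\epsilon(u)+\int_Xu\,\varrho\quad\text{attains its minimum over $\cH$ at a point of $\cS$.}
\end{equation}
In particular, since $\epsilon$ was arbitrary,
\begin{equation}\label{eq:almost}
F\geq-\epsilon'J-O(1)\quad\text{on $\cH$, for every }\epsilon'>0 .
\end{equation}

\begin{lemma}\label{lem:minimax}
There is $u\in\cS$ with $u\leq\phi$ and $F_\epsilon(u)\leq F_\epsilon(\phi)+2$.
\end{lemma}
\begin{proof}
For each $\omega$-psh function $u$, there is a smooth volume form $\varrho$ of mass $\epsilon V$ with
$$\int_X(u-\phi)\,\varrho>\epsilon V\sup_X(u-\phi)-1.$$
By Hartogs' lemma, this is an open condition on $u$ in the $L^1$ topology. The $\omega$-psh functions modulo constants form a compact set, so finitely many forms $\varrho_1,\dots,\varrho_k$ suffice for all $u$.

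The functions
$$g_j(u)=F_\epsilon(u)-F_\epsilon(\phi)+\int_X(u-\phi)\,\varrho_j$$
are convex on $\cS$ and invariant under adding constants. By \eqref{eq:minimiser}, each convex combination of them takes a nonpositive value on $\cS$. Hence the convex set $(g_1,\dots,g_k)(\cS)+\bbr^k_{\geq0}$ cannot be separated from $(-\infty,1)^k$, and some $u\in\cS$ has $g_j(u)<1$ for all $j$. Normalise it by $\sup(u-\phi)=0$, and take $j$ with $\int(u-\phi)\varrho_j>-1$.
\end{proof}

Fix such a $u$, and set
$$u'=u-\sup u\geq u,\qquad D_1=E_0(\phi)-E_0(u)\geq0.$$
The lemma says that $F(u)+\epsilon D_1\leq F(\phi)+2$. Also $J(u)=-E_0(u')\leq J(\phi)+D_1$. Therefore
\begin{equation}\label{eq:uprime}
F_\epsilon(u')=F(u)+\epsilon J(u)\leq F(\phi)+\epsilon J(\phi)+2 .
\end{equation}
Let $\theta\in(0,\frac12]$, to be chosen later. Applying \eqref{eq:almost} to $u$ with $\epsilon'=\theta\epsilon$, we also get
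\begin{equation}\label{eq:D1}
D_1\leq2\epsilon^{-1}F(\phi)+2\theta J(\phi)+O(1).
\end{equation}

\subsection{Comparison with the strict subsolution.}

Fix $v\in\cS$ with $v\leq0$, independently of $\phi$. For $\eta\in(0,1]$, also to be chosen later, put
$$w=(1-\eta)v+\eta\psi,\qquad R=\max(u',w),\qquad D_2=E_0(R)-E_0(u')\geq0.$$

\begin{lemma}\label{lem:D2}
$D_2\leq\dfrac{n+2}{\eta\delta}\big(F(\phi)+\epsilon J(\phi)\big)+O(1)$.
\end{lemma}
\begin{proof}
On bounded $\omega$-psh functions, the functional $\widehat F=F_\epsilon-\kappa E_n$ has derivative $-\mathcal M$, where
$$\mathcal M(y)=f_n(\omega_y,\chi)+\epsilon\omega_y^n+\kappa\chi^n .$$
Where $y$ is smooth and $\hQ(\omega_y)$ is finite, this equals $(1+\epsilon-\hQ(\omega_y))\omega_y^n$. Let $v'=v-\inf v\geq0\geq R$, and let $u_t=(1-t)u'+tR$. We claim that for $0\leq t\leq1$
\begin{equation}\label{eq:measures}
\mathcal M\big((1-t)R+tv'\big)\geq0,\qquad(R-u')\,\mathcal M(u_t)\geq t\eta\delta\,(R-u')\,\omega_{u_t}^n .
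\end{equation}

These statements are local. Suppose first that $\psi$ is smooth. By convexity, $\hQ(\omega_w)\leq1+\epsilon-\eta\delta$. The weight $R-u'$ vanishes outside the open set $\{u'<w\}$. On that set $u_t$ is smooth and $\hQ(\omega_{u_t})\leq1+\epsilon-t\eta\delta$, which gives the second inequality. Regularised maxima of $u'$ and $w$ satisfy $\hQ\leq1+\epsilon$, by convexity and monotonicity. This gives the first inequality in the limit.

In general, work on a small ball. Replace $\chi$ by a constant form $\chi_0\leq\chi$, and $\psi$ by its decreasing regularisations as in Section \ref{sec:convex}. The Bedford--Taylor convergence theorem yields \eqref{eq:measures} with $\chi_0$ in place of $\chi$. On small enough balls, $\chi_0$ can be taken within any given factor of $\chi$. This proves the claim.

The first inequality in \eqref{eq:measures} gives $\widehat F(R)\geq\widehat F(v')=O(1)$. The second gives
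$$\widehat F(u')-\widehat F(R)\geq\eta\delta\int_0^1t\int_X(R-u')\,\omega_{u_t}^n\,dt\geq\frac{\eta\delta}{n+2}D_2,$$
because $\int_0^1\binom njt^{j+1}(1-t)^{n-j}dt\geq\frac1{(n+1)(n+2)}$. Since $E_n(u')=O(1)$, we conclude by \eqref{eq:uprime}.
\end{proof}

\subsection{Proof of Theorem C.}

Let $I(y_1,y_2)=\int(y_1-y_2)(\omega_{y_2}^n-\omega_{y_1}^n)$ and $a=2^{-n}$. By \cite[Lemma A.1]{BBJ}, bounded $\omega$-psh functions $y_1,y_2$ satisfy
$$\Big|\int_X(y_1-y_2)(\omega_\phi^n-\omega^n)\Big|\lesssim I(y_1,y_2)^a\max\{I(y_1,0),I(y_2,0),I(\phi,0)\}^{1-a}.$$
If $y_1\geq y_2$, then $I(y_1,y_2)\leq(n+1)(E_0(y_1)-E_0(y_2))$. We apply the estimate to the pairs $(R,u')$ and $(\phi,u)$. All four functions lie between $u$ and $0$, so the maximum is at most $(n+1)(J(\phi)+D_1)$. Since $u'-u$ is constant, Young's inequality gives
$$\int_X(R-\phi)(\omega_\phi^n-\omega^n)\leq\tfrac12J(\phi)+K(D_1+D_2)$$
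for a constant $1\leq K\lesssim1$.

On the other hand, $w\leq R\leq0$. By \eqref{eq:IJ}, the left-hand side is therefore at least
$$J(\phi)-\eta\int_X(-\psi)\,\omega_\phi^n-O(1).$$
As $L$ is very ample, the Lelong numbers of $\omega_\psi$ are at most $V<d$. So $e^{-\psi/d}$ is integrable by Skoda's theorem, and Jensen's inequality gives $\int(-\psi)\omega_\phi^n\leq d\cdot\Ent(\phi)+O(1)$. Hence
$$\tfrac12J(\phi)\leq K(D_1+D_2)+\eta d\cdot\Ent(\phi)+O(1).$$

Now choose $\theta=1/(16K)$ and $\eta=K'\epsilon$, where $K'=8(n+2)K/\delta\lesssim1$. This is allowed if $\epsilon\leq1/K'$. Inserting \eqref{eq:D1} and Lemma \ref{lem:D2}, we find
$$\tfrac14J(\phi)\leq\big(2K+\tfrac18\big)\epsilon^{-1}F(\phi)+K'd\cdot\epsilon\Ent(\phi)+O(1).$$
Multiplying by $\epsilon/(2K+\frac18)$ and rescaling $\epsilon$ gives Theorem C.\qed

\section{Application to stability of pairs.}\label{sec:appl}

\subsection{One-parameter subgroups.}

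We use deformation to the normal cone, as in \cite{RT,LS}, and keep track of the error term.

\begin{proposition}\label{prop:upper}
Let $Z$ be a subvariety of dimension $1\leq q<n$ with $r=L^q\cdot Z\lesssim1$. There is $K\lesssim1$ such that $\epsilon_m^\flat\leq\gamma(Z)+K/m$ for all $m\geq K$.
\end{proposition}
\begin{proof}
Let $\mathfrak a$ be the ideal generated by the sections of $rL$ that vanish on $Z$. Its zero set is $Z$, as one sees by taking cones over $Z$. Let $B$ be the exceptional divisor of the blow-up of $\mathfrak a$. Then $rL-B$ is nef.

For $m\geq r$, the space $U=H^0(X,mL\otimes\mathfrak a)$ generates $mL\otimes\mathfrak a$. If $(s_j)$ is a basis of $U$, then
$$\phi_{\lambda_U(t)}=m^{-1}\log\Big(\sum|s_j|^2+|t|^2\Big)+O(1)\qquad\text{as }t\to0.$$
This is the ray attached to the blow-up of $\mathfrak a+(t)$ in $X\times\bbp^1$, polarised by $L-m^{-1}\mathcal B$, where $\mathcal B$ is the exceptional divisor. By the slope formula for Deligne pairings \cite{BHJ}, the slope of $E_i$ is
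$$\frac{H^i\cdot(L-m^{-1}\mathcal B)^{n+1-i}}{n+1-i}=\int_0^{1/m}H^i\cdot\big((L-sB)^{n-i}-L^{n-i}\big)\,ds .$$
The equality holds because $\mathfrak a$ and $\mathfrak a+(t)$ have the same Segre class. As $\sup\phi_{\lambda_U(t)}$ stays bounded, we obtain
$$\nu(\lambda_U)=\int_0^{1/m}\big(f_n(L,H)-f_n(L-sB,H)\big)ds,\qquad\|\lambda_U\|=\int_0^{1/m}\big(L^n-(L-sB)^n\big)ds .$$

Let $k=n-q$. The pushforward of $-(-B)^j$ to $X$ vanishes for $1\leq j<k$. For $j=k$ it equals $e[Z]$, with $e$ a positive integer. The two integrands therefore begin with $\binom nker\,\gamma(Z)s^k$ and $\binom nker\,s^k$ respectively.

All their coefficients are $\lesssim1$ in absolute value. Indeed, $B=rL-(rL-B)$, and
$$0\leq(rL-B)^j\cdot L^{n-i-j}\cdot H^i\leq r^jd.$$
Hence $\|\lambda_U\|>0$ and $\nu(\lambda_U)/\|\lambda_U\|\leq\gamma(Z)+K/m$ for $m\geq K$, with $K\lesssim1$.
\end{proof}

\subsection{Lower bounds for the thresholds.}

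\begin{proposition}\label{prop:lower}
If $\gamma\leq0$, then $\epsilon_m-\gamma\gtrsim1/m$ for all $m\geq1$.
\end{proposition}
\begin{proof}
Take $\phi\in\cH_m$ with $\sup\phi=0$, and put $h=\log(\omega_\phi^n/\omega^n)$. The form $m\omega_\phi$ is induced by a Fubini--Study metric, so the Gauss equation gives $\Ric\omega_\phi\leq(n+1)m\,\omega_\phi$. Thus
$$dd^c\big(h+(n+1)m\phi\big)\geq\Ric\omega-(n+1)m\,\omega .$$
By Jensen's inequality, $h+(n+1)m\phi$ has nonpositive mean with respect to $\omega^n$. It is therefore bounded above independently of $\phi$. Integrating against $\omega_\phi^n$ and using \eqref{eq:IJ}, we get
$$\Ent\leq(n+1)^2m\,J+O(1)\quad\text{on }\cH_m.$$

Suppose that $\gamma=0$, and let $K\lesssim1$ be a constant for which Theorem C holds in place of $A$. Taking $\epsilon=1/(2K(n+1)^2m)$ gives $F\geq\frac\epsilon{2K}J-O(1)$ on $\cH_m$, as required.

If $\gamma<0$, put $a_i'=a_i/(1-\gamma)$ for $i<n$, and $a_n'=(a_n-\gamma V/H^n)/(1-\gamma)$. These are the normalised coefficients of another equation of type \eqref{eq:main}, for which $\gamma'=0$. Since $E_n(\phi)=H^n\sup\phi+O(1)$, its functional satisfies $(1-\gamma)F'=F-\gamma J+O(1)$. Hence $\epsilon_m-\gamma=(1-\gamma)\epsilon_m'\gtrsim1/m$.
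\end{proof}

In the solvable case, coercivity is due to Collins--Sz\'ekelyhidi \cite{CS}. We need a lower bound for its constant, and we get one by perturbing the equation numerically.

\begin{proposition}\label{prop:coercive}
If $\gamma>0$, then $F\geq\epsilon J-O(1)$ on $\cH$ for some $\epsilon\gtrsim\gamma$.
\end{proposition}
\begin{proof}
For $0<s<1/d$, the form $\chi'=\chi-s\omega$ is K\"ahler. Put $\tilde f(x,y)=f_n(x,y+sx)$. Its coefficient of $x^n$ is positive, its other coefficients are nonpositive, and $\tilde f(L,H-sL)=0$. For $Z$ of dimension $1\leq q<n$,
$$(\partial_x^{n-q}\tilde f)(L,H-sL)\cdot Z=\big((\partial_x+s\partial_y)^{n-q}f_n\big)(L,H)\cdot Z\geq(\gamma-Ks)\,L^q\cdot Z,$$
where $d\leq K\lesssim1$. Take $s=\gamma/(2K)$. By Theorem \ref{thm:DP} and Lemma \ref{lem:min}, the primitive $\tilde F$ of $-\tilde f(\omega_\phi,\chi')$ with $\tilde F(0)=0$ is bounded below.

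Let $\sup\phi=0$. Since $\chi-(\chi'+s\omega_{t\phi})=-st\,dd^c\phi$, integration by parts gives
\begin{align*}
F(\phi)-\tilde F(\phi)&=\sum_ia_i\int_0^1\!\!\int_X\phi\,\big(\chi^i-(\chi'+s\omega_{t\phi})^i\big)\wedge\omega_{t\phi}^{n-i}\,dt\\
&\geq s\sum_ia_i\int_0^1t\int_Xd\phi\wedge d^c\phi\wedge\chi^{i-1}\wedge\omega_{t\phi}^{n-i}\,dt\ \gtrsim\ s\sum_ia_iP_i,
\end{align*}
where $P_i=\sum_{j=0}^{n-i}\int d\phi\wedge d^c\phi\wedge\chi^{i-1}\wedge\omega^j\wedge\omega_\phi^{n-i-j}$.

Likewise, $\int\phi\,\chi^i\wedge\omega^{n-i}-E_i(\phi)$ is a combination, with coefficients in $[0,1]$, of the integrals $\int d\phi\wedge d^c\phi\wedge\chi^i\wedge\omega^j\wedge\omega_\phi^{n-i-1-j}$. As $\chi\leq d\cdot\omega$, it is at most $d\cdot P_i$. So for some $\theta\in(0,1]$ with $\theta\gtrsim\gamma$,
$$F\geq-\theta\sum_ia_iE_i-O(1)=\theta(J-F)-O(1).$$
Hence $F\geq\frac\theta2J-O(1)$.
\end{proof}

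\subsection{Proof of the main results.}\label{sec:proof}

\begin{proof}[Proof of Theorem B]
By Corollary \ref{cor:gap}(1), the equation is solvable exactly when $\gamma>0$. Part (1) then follows from Proposition \ref{prop:coercive}. In part (2), the lower bound is Proposition \ref{prop:lower}. The upper bound is Proposition \ref{prop:upper}, applied to the subvariety of Corollary \ref{cor:gap}(1).
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $A_0\lesssim1$ be a constant that works in Theorems B and C and in both parts of Corollary \ref{cor:gap}. Take $A=d^N\geq2A_0^2$. Those statements remain true with this larger constant.

If (1) holds, then $\epsilon_m\geq\gamma/A_0\geq1/(A_0^2|c|)>\epsilon$, which gives (2). Taking slopes, (2) implies (3). If (1) fails, then
$$\epsilon_m^\flat\leq\frac{A_0}m\leq\frac{A_0}{A^2|c|}<\epsilon,$$
so (3) fails. Finally, (1) and (4) are equivalent by Theorem \ref{thm:DP} and Corollary \ref{cor:gap}(1).
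\end{proof}

The same estimates show that, at these levels, the pairs obey the classical Hilbert--Mumford criterion and are never strictly semistable.

\begin{corollary}\label{cor:HM}
Let the $c_i$ be integers and let $m\geq A^2|c|$. The following are equivalent:
\begin{enumerate}
\item $\gamma\geq0$;
\item the pair $(v_l,w_l)$ is stable for every $l\geq1$;
\item the pair $(v_m,w_m)$ is semistable;
\item $\nu(\lambda_U)\geq0$ for every nonzero subspace $U\subset H^0(X,mL)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\gamma\geq0$, then every $\epsilon_l$ is positive by Theorem B. The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. If $\gamma<0$, then $\epsilon_m^\flat\leq-1/(A_0|c|)+A_0/m<0$.
\end{proof}

\subsection{Optimality and comments.}\label{sec:optimal}

Let $X$ be the blow-up of $\bbp^2$ at a point, with line class $\ell$ and exceptional curve $B$. Take $L=3\ell-B$ and $H=3\ell-2B$, so that $L^2=8$, $L\cdot H=7$ and $H^2=5$. The cone of curves is spanned by $B$ and $\ell-B$, and therefore
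$$\gamma=\gamma(B)=\frac{5c_2-c_1}{7c_1+5c_2}.$$
For $c=(5,1)$ there is no solution, although every pair $(v_m,w_m)$ is stable.

Now let $c^\pm=(5k\mp1,k\pm1)$ with $k\geq1$. Then $|c^\pm|=6k$ and $\gamma^\pm=\pm3/(20k\mp1)$. Suppose that, for some $\epsilon$ and $m_0$, conditions (1) and (2) of Theorem A are equivalent for both equations and all $m\geq m_0$. The equation for $c^+$ is solvable, so Proposition \ref{prop:upper} forces
$$\epsilon\leq\frac3{20k-1}.$$
The equation for $c^-$ is not solvable, so Theorem B forces $\gamma^-+1/(Am_0)\leq\epsilon$. Hence
$$m_0\geq\frac{20k-1}{6A}.$$
Thus, even with $X$, $L$ and $H$ fixed, the orders $1/|c|$ and $|c|$ in Theorem A cannot be improved.

We make no such claim for the dependence on $d$, and the exponent $N$ produced by the proof grows quickly with $n$. Two further questions remain open here: whether arcs are ever needed for these pairs at levels below the bound of Corollary \ref{cor:HM}, and whether $m(\epsilon_m-\gamma)$ converges when $\gamma\leq0$.

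\begin{thebibliography}{FLZZ26}

\bibitem[BBJ21]{BBJ} R.~Berman, S.~Boucksom, M.~Jonsson. A variational approach to the Yau--Tian--Donaldson conjecture. \textit{J. Amer. Math. Soc.} 34, 2021. arXiv:1509.04561.

\bibitem[Bom70]{Bom} E.~Bombieri. Algebraic values of meromorphic maps. \textit{Invent. Math.} 10, 1970.

\bibitem[BHJ19]{BHJ} S.~Boucksom, T.~Hisamoto, M.~Jonsson. Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry. \textit{J. Eur. Math. Soc.} 21, 2019.

\bibitem[Che21]{GC} G.~Chen. The J-equation and the supercritical deformed Hermitian--Yang--Mills equation. \textit{Invent. Math.} 225, 2021.

\bibitem[Che00a]{XC1} X.~Chen. On the lower bound of the Mabuchi energy and its application. \textit{Int. Math. Res. Not.}, 2000.

\bibitem[Che00b]{XC2} X.~Chen. The space of K\"ahler metrics. \textit{J. Differential Geom.} 56, 2000.

\bibitem[CS17]{CS} T.~Collins, G.~Sz\'ekelyhidi. Convergence of the J-flow on toric manifolds. \textit{J. Differential Geom.} 107, 2017.

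\bibitem[DP21]{DP} V.~Datar, V.~Pingali. A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds. \textit{Geom. Funct. Anal.} 31, 2021. arXiv:2006.01530.

\bibitem[DP04]{DemP} J.-P.~Demailly, M.~P\u aun. Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold. \textit{Ann. of Math.} 159, 2004.

\bibitem[DR24]{DR} R.~Dervan, R.~Reboulet. Arcs, stability of pairs and the Mabuchi functional. arXiv:2409.13617.

\bibitem[Don99]{Don} S.~Donaldson. Moment maps and diffeomorphisms. \textit{Asian J. Math.} 3, 1999.

\bibitem[FLM11]{FLM} H.~Fang, M.~Lai, X.~Ma. On a class of fully nonlinear flows in K\"ahler geometry. \textit{J. Reine Angew. Math.} 653, 2011.

\bibitem[FM23]{FM1} H.~Fang, B.~Ma. On a fully nonlinear elliptic equation with differential forms. arXiv:2309.15451.

\bibitem[FM26]{FM2} H.~Fang, B.~Ma. The $J$-null locus and local regularity of weak solutions of the semistable $J$-equation. arXiv:2609.26340.

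\bibitem[FLZZ26]{FLZZ} J.~Fu, X.~Li, D.~Zhang, Z.~Zhang. On semistable Hessian type equations. arXiv:2611.41861.

\bibitem[Hat21]{Hat} M.~Hattori. A decomposition formula for J-stability and its applications. arXiv:2103.04603.

\bibitem[KSD24]{KSD} S.~Khalid, Z.~Sj\"ostr\"om Dyrefelt. Wall-chamber decompositions for generalised Monge--Amp\`ere equations. arXiv:2412.20089.

\bibitem[LS15]{LS} M.~Lejmi, G.~Sz\'ekelyhidi. The J-flow and stability. \textit{Adv. Math.} 274, 2015.

\bibitem[Liu26]{Liu} J.~Liu. Finiteness of null subvarieties and optimal destabilizers for the J-equation. arXiv:2609.14713.

\bibitem[Pau12]{Paul} S.~Paul. Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics. \textit{Ann. of Math.} 175, 2012.

\bibitem[PSZ23]{PSZ} S.~Paul, S.~Sun, J.~Zhang. On the generalized numerical criterion. arXiv:2310.17608.

\bibitem[Pop16]{Pop} D.~Popovici. Sufficient bigness criterion for differences of two nef classes. \textit{Math. Ann.} 364, 2016.

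\bibitem[Reb25]{Reb} R.~Reboulet. A Hilbert--Mumford criterion for generalised Monge--Amp\`ere equations. arXiv:2504.06612.

\bibitem[RT07]{RT} J.~Ross, R.~Thomas. A study of the Hilbert--Mumford criterion for the stability of projective varieties. \textit{J. Algebraic Geom.} 16, 2007.

\bibitem[SSD26]{SSD} P.~Sivaram, Z.~Sj\"ostr\"om Dyrefelt. Finiteness and rigidity of optimal destabilizing subvarieties for the J-equation. arXiv:2608.31122.

\bibitem[SD19]{SD} Z.~Sj\"ostr\"om Dyrefelt. Optimal lower bounds for Donaldson's J-functional. arXiv:1907.01486.

\bibitem[Son20]{Song} J.~Song. Nakai--Moishezon criterions for complex Hessian equations. Preprint, 2020.

\end{thebibliography}

\end{document}
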